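\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Note}{Note}
\newtheorem*{Definition}{Definition}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\PP{\mathbb P}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\def\cX{\mathcal X}
\def\cK{\mathcal K}
\def\cH{\mathcal H}
\def\cD{\mathcal D}
\def\epsilon{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{On the almost sure divergence of spherical harmonic expansions\\ everywhere below the Brillouin sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costin, Costin, Ogle and Bevis showed that, along a fixed ray and under assumptions on the highest peak of a planet, the spherical harmonic expansion (SHE) of its potential generically diverges below the Brillouin sphere. We prove divergence at all points below the sphere and for all centers of expansion simultaneously, with no assumption on the peaks, and we find the exact regularity threshold. For a homogeneous planet whose topography is a continuous centered isotropic Gaussian field there are only two possibilities. Either the topography is almost surely real-analytic, and the SHE converges on a neighborhood of the Brillouin sphere, or almost surely the set of convergence is exactly the closed exterior of that sphere. The divergence statement extends to non-Gaussian laws, to variable densities, and to residual and prevalent topographies in regularity classes ranging from continuous to quasianalytic.

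We also determine what remains true without genericity. For every planet, the directions in which the domain of convergence stops at the Brillouin sphere form a union of great circles. If the density is analytic, each non-analytic highest peak produces at least one such circle. It may produce only one, even if the surface is nowhere differentiable near the peak. Finally, for $C^2$ Gaussian topographies with a power-law spectrum we find the limit law of the SHE coefficients.
\end{abstract}

\section{Introduction and overview}

The exterior potential of a planet is represented by its spherical harmonic expansion (SHE) outside the Brillouin sphere, the smallest sphere about the center of expansion that encloses the planet. Since the surface of the planet lies below this sphere except at the highest peaks, geodesists have long asked whether the series converges any further down.

The main theorem of Costin, Costin, Ogle and Bevis \cite[Theorem 1]{CCOB} says that generically it does not. There the center and the ray of observation are fixed, and the planet has a unique highest peak with a quadratic profile. Two functions of the colatitude, built from the density and the shape, are assumed to have power-like Fourier decay, and the exceptions form a meagre set in a Banach space of such functions. For continuous densities, \cite{OCB} shows that planets whose SHE converges no more than $\epsilon$ below the sphere are dense. The recent paper \cite{CCDDO} treats arbitrary compact planets with bounded density. It proves the sharp bound $O(n^{-3/2})$ for the normalized coefficients, and it extends and complements the criterion for convergence along a fixed ray given in \cite[Theorem 2]{CCOB}. Analytic planets whose SHE does converge below the sphere are discussed in \cite{CDO}.

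A generic statement for each ray does not determine the set of convergence of a generic planet, because the exceptional set depends on the ray. Also, the natural center is the center of mass, which moves when the planet is perturbed. Theorem \ref{T1} gives one exceptional set for all rays and all centers. This set is meagre, and it has probability zero for actual probability measures on topographies. Nothing is assumed about the number or the shape of the peaks. The regularity class may be anything from continuous to quasianalytic, and the conclusion is false in the analytic class.

One might hope to remove genericity altogether, and to prove that every homogeneous planet with a non-analytic highest peak has a divergent SHE below the Brillouin sphere. Theorem \ref{T2} disproves this and gives the optimal substitute: such a peak obstructs convergence along one great circle of directions, and in general along no more. Theorem \ref{T3} gives the large order behavior of the coefficients for a random planet. It is a counterpart of the asymptotic formula in \cite[Theorem 1]{CCOB}.

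The origin of the tools we use, and the cases left open, are discussed in \S\ref{S:disc}.

\section{Notations}

Fix a Borel density $\rho:\RR^3\to[\rho_-,\rho_+]$ with $0<\rho_-\le\rho_+<\infty$. A \emph{topography} is a real function $f\in C(S^2)$. It defines a surface and a planet,
\[
X_f(\eta)=e^{f(\eta)}\eta,\qquad P_f=\{r\eta:\ \eta\in S^2,\ 0\le r\le e^{f(\eta)}\}.
\]
Omitting the factor $-G$, the potential is $V(y)=\int_{P_f}\rho(x)|x-y|^{-1}dx$. For a center $c\in\RR^3$, the Brillouin radius is $R=R(f,c)=\max_{x\in P_f}|x-c|$. The points where the maximum is attained are the \emph{highest peaks}.

Let $P_n$ be the Legendre polynomials. In the direction $\omega\in S^2$ the SHE is
\begin{equation}\label{SHE}
V(c+z\omega)=\sum_{n\ge0}C_n z^{-n-1}\quad(z>R),\qquad
C_n=C_n(f,c,\omega)=\int_{P_f}\rho\,Z_n^{c,\omega}\,dx,
\end{equation}
where $Z_n^{c,\omega}(x)=|x-c|^nP_n\bigl(\omega\cdot\frac{x-c}{|x-c|}\bigr)$ is a harmonic polynomial in $x$. By Cauchy--Schwarz,
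\begin{equation}\label{upper}
|C_n|\le \frac{4\pi\rho_+R^{n+3}}{(n+3)\sqrt{2n+1}},
\end{equation}
so the series always converges for $|z|\ge R$ (cf.\ \cite{CCDDO}). Put $r_*(f,c,\omega)=\limsup_n|C_n|^{1/n}$.

\begin{Definition}
A topography $f$ is \emph{overconvergent} if $r_*(f,c,\omega)<R(f,c)$ for at least one pair $(c,\omega)$.
\end{Definition}

If $f$ is not overconvergent, then for every center, in particular the center of mass, the SHE converges exactly on the closed exterior of the Brillouin sphere. At each point below the sphere its terms grow exponentially along a subsequence.

Let $\cH_\ell$ be the space of real spherical harmonics of degree $\ell$, with orthonormal basis $Y_{\ell m}$, and let $f_\ell$ be the component of $f$ in $\cH_\ell$. Recall that $f$ is real-analytic if and only if $\limsup\|f_\ell\|_2^{1/\ell}<1$.

\subsection{Assumptions on the planet}\label{S:ass}

A \emph{random topography} is a random element $f$ of $C(S^2)$ whose coefficients are
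\begin{equation}\label{rand}
\langle f,Y_{\ell m}\rangle=\mu_{\ell m}+a_\ell\,\xi_{\ell m}.
\end{equation}
Here $\mu_{\ell m}\in\RR$ and $a_\ell\ge0$ are deterministic, and the $\xi_{\ell m}$ are independent with a common probability density of bounded variation. We call $f$ \emph{Gaussian} if $\mu_{\ell m}=0$ and the $\xi_{\ell m}$ are standard normal. Every continuous centered isotropic Gaussian field is of this form \cite{MP}.

We treat two cases side by side.
\begin{itemize}
\item[(A)] $\rho\in C^3(\RR^3)$. We put $E_\ell=\cH_\ell$ and $\alpha_\ell=a_\ell$.
\item[(B)] $\rho$ is only Borel. We put $E_\ell=\cH_0\oplus\dots\oplus\cH_\ell$ and $\alpha_\ell=\min_{j\le\ell}a_j$.
\end{itemize}
If $a_\ell$ is nonincreasing, then $\alpha_\ell=a_\ell$ in both cases.

\section{Results}

\subsection{Main theorem}

A Borel subset of a Fr\'echet space is \emph{shy} if some compactly supported probability measure vanishes on all its translates. Subsets of such sets are also called shy, and their complements are called prevalent. A countable union of shy sets is shy \cite{HSY}.

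\begin{Theorem}\label{T1}
Assume (A) or (B).
\begin{enumerate}
\item Let $f$ be a random topography with $\limsup\alpha_\ell^{1/\ell}=1$. Then, with probability one,
\begin{equation}\label{main}
\limsup_{n\to\infty}|C_n(f,c,\omega)|^{1/n}=R(f,c)\qquad\text{for all }c\in\RR^3\text{ and all }\omega\in S^2 .
\end{equation}
Thus, for every center, the set of convergence of the SHE is exactly the closed exterior of the Brillouin sphere.

\item Let $\cX$ be a Banach or Fr\'echet space continuously embedded in $C(S^2)$. Suppose there is an infinite set $\mathcal L\subset\NN$ such that $E_\ell\subset\cX$ for $\ell\in\mathcal L$ and, for each continuous seminorm $\|\cdot\|$ on $\cX$,
\begin{equation}\label{bern}
\|g\|\le e^{o(\ell)}\|g\|_\infty\qquad(g\in E_\ell,\ \ell\in\mathcal L).
\end{equation}
Then \eqref{main} holds for all $f\in\cX$ outside a set that is both meagre and shy.

\item The threshold is exact. If $\rho$ is real-analytic and $f$ is Gaussian with $\limsup a_\ell^{1/\ell}<1$, then with probability one $\sup_\omega r_*(f,c,\omega)<R(f,c)$ for every $c$.
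\end{enumerate}
\end{Theorem}

We prove Theorem \ref{T1} in \S\ref{S:T1}.

\begin{Note}
By Bernstein's inequality, \eqref{bern} holds in both cases for $C^k$ ($0\le k\le\infty$) and for the H\"older spaces. It also holds for the spaces with norm $(\sum e^{2\sigma_\ell}\|f_\ell\|_2^2)^{1/2}$, $\sigma_\ell=o(\ell)$, that embed in $C(S^2)$. These include Sobolev, Gevrey and quasianalytic classes.

In case (A), \eqref{bern} holds for \emph{every} Banach space $\cX\hookrightarrow C(S^2)$ on which rotations act as a strongly continuous group of isometries and which contains one non-analytic function $f$. Indeed, Schur orthogonality gives, for $g\in\cH_\ell$,
\[
\|f_\ell\|_2^2\;g=(2\ell+1)\int_{SO(3)}\langle g,f_\ell\circ O\rangle\,f\circ O\;dO .
\]
Hence $\|g\|_\cX\le(2\ell+1)\|f\|_\cX\|g\|_2/\|f_\ell\|_2$, and $\|f_\ell\|_2=e^{-o(\ell)}$ along a subsequence.
\end{Note}

\subsection{A necessary and sufficient condition, without genericity}

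Fix the center $c$. For a great circle $\Gamma\subset S^2$, let $u,v$ be an orthonormal basis of its plane and put
\[
S_n(\Gamma)=\Bigl|\int_P\rho(x)\,\bigl((x-c)\cdot(u+iv)\bigr)^n\,dx\Bigr| .
\]
This does not depend on the basis. Up to normalization, it is the amplitude of the sectoral coefficient of degree $n$ when $\Gamma$ is the equator. Call $\Gamma$ \emph{regular} if, for some $r<R$, we have $S_n=O(r^n)$ uniformly over all great circles near $\Gamma$. Otherwise call it \emph{singular}. Let $\Sigma\subset S^2$ be the union of the singular circles.

\begin{Theorem}\label{T2}\leavevmode
\begin{enumerate}
\item Let $P$ be any compact planet with bounded density. The SHE converges on a neighborhood in $\RR^3$ of the point $c+R\omega$ if and only if $\omega\notin\Sigma$. For almost every $\omega\in\Sigma$ we have $r_*=R$. Every singular circle contains the direction of a highest peak.

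\item Let $P=P_f$, and let $\rho$ be real-analytic near the highest peaks. If $\partial P$ is a real-analytic surface near each highest peak, then $\sup_\omega r_*<R$. If $\partial P$ is not real-analytic near a highest peak $p$, then some singular circle contains the direction of $p$.

\item There are homogeneous planets $P_f$, expanded about their center of mass, with a unique highest peak at which $\partial P_f$ is not analytic, such that $\Sigma$ is a single great circle. Their SHE converges below the Brillouin sphere in every direction off that circle. They can be taken $C^\infty$ and strictly convex, or else nowhere differentiable near the peak.
\end{enumerate}
\end{Theorem}

We prove Theorem \ref{T2} in \S\ref{S:T2}, independently of Theorem \ref{T1}.

\subsection{Large order behavior of the coefficients}

\begin{Theorem}\label{T3}
Let $\rho=1$ and $c=0$, and fix $\omega$. Let $f$ be Gaussian with $a_\ell>0$ and $\ell^\beta a_\ell\to1$, where $\beta>3$. Almost surely $f$ is $C^2$ and has a unique maximum point $p$. The form $Q=-\operatorname{Hess}f(p)$ is positive definite, and the angle $\theta_0$ between $p$ and $\omega$ lies in $(0,\pi)$. Moreover, almost surely,
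\begin{equation}\label{clt}
C_n=\frac{R^{n+3}}{n^{\beta+1}\sqrt{\sin\theta_0}\,(\det Q)^{1/4}}\Bigl[(1+o(1))\,\mathcal N_n+o(1)\Bigr],
\end{equation}
where each $\mathcal N_n$ is a standard normal random variable.
\end{Theorem}

We prove Theorem \ref{T3} in \S\ref{S:T3}.

\begin{Note}
The asymptotic formula of \cite{CCOB} is expressed through the integral of $\rho$ over the longitudes at which the planet reaches its maximal radius for a given colatitude. Near a nondegenerate $C^2$ peak off the axis there is only one such longitude, and that integral vanishes. So the planets of Theorem \ref{T3} are not covered by that formula.
\end{Note}

\section{Proof of Theorem \ref{T1}}\label{S:T1}

\subsection{A deterministic proposition}

Call a closed set $\cZ\subset C(S^2)$ \emph{thin} if there are $\sigma>0$ and, for all large $\ell$, probability measures $\nu_\ell$ on $\{g\in E_\ell:\|g\|_\infty\le e^{-\sigma\ell}\}$ such that
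\begin{equation}\label{thin}
\sup_{f\in C(S^2)}\nu_\ell\{g:\ f+g\in\cZ\}\longrightarrow0\qquad(\ell\to\infty).
\end{equation}

\begin{Proposition}\label{P}
Under (A) or (B), the overconvergent topographies lie in a countable union of thin sets.
\end{Proposition}

The idea is the following. Overconvergence at $(c,\omega)$ makes the integrals over the planet of certain harmonic polynomials exponentially small. Suitable finite differences of these integrals measure the perturbation of the surface near prescribed points. The exponential rates do not depend on the number of points. With enough points we can therefore afford a union bound over the five parameters $(c,\omega)$.

It suffices to prove the following local statement.

\medskip
\noindent\textbf{Claim.} \emph{Let $(f_0,c_0,\omega_0)$ and $0<r<R(f_0,c_0)$ be given. There are $r_0>r$, a closed ball $\cU\subset C(S^2)$ centered at $f_0$, and a compact neighborhood $\cW$ of $(c_0,\omega_0)$ such that, for every $A\in\NN$, the set
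\[
\cZ_A=\bigl\{f\in\cU:\ \text{for some }(c,\omega)\in\cW,\ \ |C_n(f,c,\omega)|\le Ar_0^n\ \text{ for all }n\bigr\}
\]
is thin.}
\medskip

Indeed, the space of quadruples $(f,c,\omega,r)$ with $0<r<R(f,c)$ is separable and metrizable. It is therefore covered by countably many of the neighborhoods $\cU\times\cW\times(0,r_0)$. If $r_*(f,c,\omega)<r<R(f,c)$, then $f$ lies in one of the corresponding sets $\cZ_A$.

The sets $\cZ_A$ are closed, since each $C_n$ is continuous and $\cW$ is compact. We prove the Claim in \S\S\ref{S:test}--\ref{S:count}. Throughout,
\[
d=4\ \text{ in case (A)},\qquad d=1\ \text{ in case (B)},\qquad
\cD H=(x\cdot\nabla)^{d-1}\bigl(|x|^3\rho H\bigr).
\]

\subsection{Test polynomials}\label{S:test}

We use Runge's theorem with a geometric rate \cite{BL}. A short proof is recalled in the Appendix.

\begin{Lemma}\label{L:runge}
Let $\cK\subset\RR^3$ be compact with connected complement, and let $\Omega\supset\cK$ be open. There is $\gamma=\gamma(\cK,\Omega)>0$ such that every function harmonic in $\Omega$ can be approximated uniformly on $\cK$, with error $O(e^{-\gamma L})$, by harmonic polynomials of degree at most $L$.
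\end{Lemma}

Write $X=X_{f_0}$ and $Z_n=Z_n^{c_0,\omega_0}$. Call the line $c_0+\RR\omega_0$ the \emph{axis}, and call linear combinations of the $Z_n$ \emph{zonal polynomials}. These are the harmonic polynomials invariant under rotations about the axis. Put
\[
w(x)=(x-c_0)\cdot\omega_0+i\dist(x,\text{axis}).
\]
Then $|w(x)|=|x-c_0|$, and the level sets of $w$ are the orbits of these rotations.

The set $\{\eta:|X(\eta)-c_0|>r\}$ is open and nonempty. Avoiding two great circles, choose $\eta_0$ in it such that $\eta_0\cdot\omega_0\ne0$ and $X(\eta_0)$ is off the axis. Put $x_\pm=X(\pm\eta_0)$. The numbers $x_\pm\cdot\omega_0$ have opposite signs, so $w(x_+)\ne w(x_-)$. Choose
\[
r<r_0<r_1<|x_+-c_0|,\qquad r_1\ne|x_--c_0| ,
\]
and let
\[
B=\{x:|x-c_0|\le r_1\},\qquad T_\pm=\{x:|w(x)-w(x_\pm)|\le\delta\}.
\]
For small $\delta$, the set $T_+$ is a solid torus disjoint from $B$, from $T_-$ and from the axis. The set $T_-$ is a solid torus or a ball, either contained in $B$ or disjoint from it. Thus $\cK=B\cup T_+\cup T_-$ has connected complement. Fix disjoint open sets $\Omega_+\supset T_+$ and $\Omega_-\supset B\cup T_-$, and let $\gamma$ be given by Lemma \ref{L:runge} for $\Omega=\Omega_+\cup\Omega_-$.

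Given a zonal polynomial $q$, approximate the function equal to $q$ on $\Omega_+$ and to $0$ on $\Omega_-$, and average over rotations about the axis. This gives $H_L=\sum_{n\le L}h_nZ_n$, with $h_n$ depending on $L$, such that
\begin{equation}\label{approx}
\sup_{T_+}|H_L-q|+\sup_{B\cup T_-}|H_L|=O(e^{-\gamma L}).
\end{equation}
Orthogonality on $\partial B$ gives $|h_n|r_1^n\le(2n+1)\sup_B|H_L|$. Since $r_0<r_1$,
\begin{equation}\label{coef}
\sum_{n\le L}|h_n|r_0^n=O(e^{-\gamma L}).
\end{equation}
Define $H_L^{c,\omega}=\sum_{n\le L}h_nZ_n^{c,\omega}$. This is $H_L$ composed with a rigid motion, which can be chosen to tend to the identity as $(c,\omega)\to(c_0,\omega_0)$.

Let $B_*$ be a ball containing every $P_f$ with $\|f-f_0\|_\infty\le1$. There is $R_*>r_1$ such that $|Z_n^{c,\omega}|\le R_*^n$ within distance $1$ of $B_*$ whenever $|c-c_0|\le1$. Put $\Lambda=\log(2R_*/r_1)$. Interior estimates for harmonic functions give
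\begin{equation}\label{growth}
|\cD H_L^{c,\omega}|+|\nabla_{c,\omega}H_L^{c,\omega}|=O(e^{\Lambda L})\qquad\text{on }B_*,\quad |c-c_0|\le1 .
\end{equation}

The implied constants depend on $q$, but \emph{$\gamma$ and $\Lambda$ do not}. We can therefore fix now an integer
\begin{equation}\label{K}
K>1280\,(\Lambda+\gamma)/\gamma .
\end{equation}

\subsection{Localized products of perturbations}

Let $U_0$ be an open cap about $\eta_0$, of diameter less than $\pi/2$, on which $\eta\cdot\omega_0\ne0$ and such that $X(\pm U_0)\subset\operatorname{int}T_\pm$. For $u^1,\dots,u^d\in\RR^K$ define an index set $I$ and numbers $v_i$, $i\in I$, by
\[
\text{(A)}\quad I=\{1,\dots,K\}^2,\ \ v_{jk}=u^1_ju^2_ju^3_ku^4_k;\qquad\qquad
\text{(B)}\quad I=\{1,\dots,K\},\ \ v_j=u^1_j .
\]

\begin{Lemma}\label{L:bump}
There are points $\eta_i\in U_0$, $i\in I$, for which the numbers $w(X(\eta_i))$ are distinct, and for each $\ell$ there are functions $b_i:S^2\to[0,1]$ and linear maps $G_1,\dots,G_d:\RR^K\to E_\ell$ with $\|G_k(u)\|_\infty\le K|u|_\infty$, having the following property. For any open neighborhoods $U_i\subset U_0$ of the $\eta_i$ there is $\kappa>0$ such that, for large $\ell$:
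\begin{enumerate}
\item[(i)] $G_1(u^1)\cdots G_d(u^d)=\sum_iv_ib_i+O(e^{-\kappa\ell})$, uniformly on $S^2$ and for $|u^k|_\infty\le1$;
\item[(ii)] $b_i\le e^{-\kappa\ell}$ outside $U_i\cup(-U_i)$;
\item[(iii)] $m_i:=\int_{U_i}b_i$ satisfies $m_i\ge\ell^{-3}$ and $m_i\ge\int_{-U_i}b_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
First, $w\circ X$ is at most two-to-one on $\Gamma\cap U_0$, for any great circle $\Gamma$. Indeed, for $\eta\in U_0$ the orbit of $X(\eta)$ is a circle in a plane that misses the origin, so it meets the plane of $\Gamma$ at most twice.

In case (B), choose any $K$ points of $U_0$ with distinct values of $w\circ X$. Put $b_j(\eta)=\bigl(\frac{1+\eta\cdot\eta_j}{2}\bigr)^\ell$ and $G_1(u)=\sum u_jb_j$. Since $\int_{S^2}b_j=4\pi/(\ell+1)$, properties (i)--(iii) are immediate.

In case (A), take two distinct great circles through $\eta_0$. Choose great circles $\Gamma_1,\dots,\Gamma_K$ close to the first and $\Gamma'_1,\dots,\Gamma'_K$ close to the second, so that $\Gamma_j\cap\Gamma'_k=\{\pm\eta_{jk}\}$ with $\eta_{jk}\in U_0$. For almost every choice, no three of the circles have a common point and the numbers $w(X(\eta_{jk}))$ are distinct. To see the latter, consider pairs $(j,k)\ne(j',k')$, say with $j\ne j'$, and fix all circles except $\Gamma_j$. Equality of the two numbers forces $\Gamma_j$ to pass through one of at most two points of $\Gamma'_k$. Such circles form a null set.

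Write $\zeta_j=u+iv$ for an orthonormal basis of the plane of $\Gamma_j$, and let $g_j(\eta)=\operatorname{Re}\,(\zeta_j\cdot\eta)^\ell$. Then $g_j\in\cH_\ell$ and
\begin{equation}\label{beam}
|g_j(\eta)|\le\cos^\ell\dist(\eta,\Gamma_j).
\end{equation}
Define $g'_k$ from $\Gamma'_k$ in the same way, and put
\[
G_1(u)=G_2(u)=\sum_ju_jg_j,\qquad G_3(u)=G_4(u)=\sum_ku_kg'_k,\qquad b_{jk}=(g_jg'_k)^2 .
\]
Apart from the terms $v_{jk}b_{jk}$, each term of the product in (i) involves at least three circles. These have no common point, so \eqref{beam} gives (i). It also gives (ii).

The function $b_{jk}$ is even, which gives the second part of (iii). In normal coordinates $y/\ell$ at $\eta_{jk}$, with $|y|\le1$, we have
\[
b_{jk}=\cos^2(\phi+\tau\cdot y)\cos^2(\phi'+\tau'\cdot y)+O(1/\ell).
\]
Here $\tau,\tau'$ are unit tangents to the two circles, and the phases $\phi,\phi'$ depend on $\ell$. The integral of the main term over $|y|\le1$ has a positive minimum over $\phi,\phi'$. Hence $m_{jk}$ is at least a constant times $\ell^{-2}$.
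\end{proof}

\subsection{Separating the points}

Put $x_i=X(\eta_i)$ and $w_i=w(x_i)$. The $w_i$ are distinct points of the open upper half-plane.

\begin{Lemma}\label{L:sep}
There are zonal polynomials $q_i$, open neighborhoods $U_i\subset U_0$ of $\eta_i$, a closed ball $\cU$ about $f_0$ of radius at most $1$, and a compact neighborhood $\cW\subset\{|c-c_0|\le1\}$ of $(c_0,\omega_0)$ with the following property. Let $H_{i,L}$ be the polynomial \eqref{approx} for $q=q_i$. For all large $L$, all $f\in\cU$ and all $(c,\omega)\in\cW$, the function $\psi_i=(\cD H_{i,L}^{c,\omega})\circ X_f$ satisfies
\begin{equation}\label{psi}
\begin{gathered}
\psi_i\ge2\ \text{ on }U_i,\qquad \psi_i=O(e^{\Lambda L})\ \text{ on }S^2,\\
|\psi_i|\le\frac1{2|I|}\ \text{ on }U_{i'}\ (i'\ne i)\text{ and on }-U_{i'}\ (i'\in I).
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
In case (A) we show that the functionals $q\mapsto\cD q(x_i)$ are linearly independent on zonal polynomials. Suppose that $\sum_i\lambda_i\cD Z_n(x_i)=0$ for all $n$. For large $z$,
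\[
\sum_nZ_n(x)z^{-n-1}=k_z(x):=\bigl[(z-w(x))(z-\overline{w(x)})\bigr]^{-1/2},
\]
and the series may be differentiated termwise. Hence $\sum_i\lambda_i\cD k_z(x_i)=0$ for large $z$.

The function $z\mapsto\cD k_z(x_i)$ continues analytically along every path avoiding $w_i$ and $\overline{w_i}$. As $z\to w_i$ it is asymptotic to a nonzero multiple of $(x_i\cdot\nabla w(x_i))^3(z-w_i)^{-7/2}$. This is unbounded, because $\operatorname{Re}\,(x_i\cdot\nabla w(x_i))=x_i\cdot\omega_0\ne0$. The other terms stay bounded near $w_i$, so $\lambda_i=0$. We can therefore choose $q_i$ with $\cD q_i(x_{i'})=3\delta_{ii'}$.

In case (B) the same argument, without derivatives, applies to the functionals $q\mapsto q(x_i)$. We choose $q_i$ with $\rho_-|x_i|^3q_i(x_{i'})=3\delta_{ii'}$.

By \eqref{approx}, $H_{i,L}$ converges with all derivatives, locally uniformly, to $q_i$ in $\operatorname{int}T_+$ and to $0$ in $\operatorname{int}T_-$. Also $X(\pm\eta_{i'})\in\operatorname{int}T_\pm$. The bounds on the sets $\pm U_{i'}$ follow by continuity, once these sets, $\cU$ and $\cW$ are small enough. The bound on $S^2$ is \eqref{growth}.
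\end{proof}

\subsection{Proof of the Claim}\label{S:count}

Take $U_i,\cU,\cW$ from Lemma \ref{L:sep}, and then $\kappa$ from Lemma \ref{L:bump}. Set
\[
L=\Bigl\lfloor\frac{\kappa\ell}{\Lambda+\gamma}\Bigr\rfloor,\qquad s=e^{-\gamma L/8},\qquad\text{so that}\qquad e^{\Lambda L-\kappa\ell}\le e^{-\gamma L}=s^8 .
\]
Let $t=(t^1,\dots,t^d)$, where the $t^k$ are independent and uniform on $[-s,s]^K$. Let $\nu_\ell$ be the law of $g(t)=\sum_kG_k(t^k)$. Its sup norm is at most $dKs$, which is exponentially small in $\ell$. It remains to prove \eqref{thin} for $\cZ_A$. All constants below are independent of $\ell$, $f$, $c$ and $\omega$.

\medskip
\noindent\emph{Reduction to a finite set of pairs $(c,\omega)$.} Put
\[
M_i^{c,\omega}(f)=\int_{P_f}\rho\,H_{i,L}^{c,\omega}\,dx .
\]
If $f\in\cZ_A$, then by \eqref{coef} there is $(c,\omega)\in\cW$ with $M_i^{c,\omega}(f)=O(s^8)$ for all $i$. By \eqref{growth}, this bound survives moving $(c,\omega)$ by $e^{-(\Lambda+\gamma)L}$. Choose a net in $\cW$ with this mesh and with $O(e^{5(\Lambda+\gamma)L})$ points. Then there is a constant $A'$ such that each $f\in\cZ_A$ satisfies $\max_i|M_i^{c,\omega}(f)|\le A's^8$ at some point of the net.

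Fix a point of the net and drop it from the notation. Fix any $f\in C(S^2)$ and put
\[
\mathcal E=\bigl\{t:\ f+g(t)\in\cU,\ \ \max_i|M_i(f+g(t))|\le A's^8\bigr\}.
\]
We will show that
\begin{equation}\label{goal}
\PP(\mathcal E)=O(s^{K/32})=O(e^{-\gamma KL/256}).
\end{equation}
Summing over the net and using \eqref{K} then gives \eqref{thin}.

\medskip
\noindent\emph{Boxes.} Let $t^k_0,t^k_1$ ($1\le k\le d$) be independent and uniform on $[-s,s]^K$. Let $\mathcal B$ be the event that $(t^1_{e_1},\dots,t^d_{e_d})\in\mathcal E$ for all $e\in\{0,1\}^d$. Applying Cauchy--Schwarz once for each of the $d$ variables gives
\begin{equation}\label{box}
\PP(\mathcal E)^{2^d}\le\PP(\mathcal B).
\end{equation}
Suppose $\mathcal B$ occurs. Put $u^k=t^k_1-t^k_0$ and
\[
f_\tau=f+\sum_kG_k(t^k_0+\tau_ku^k),\qquad \tau\in[0,1]^d .
\]
Since $\cU$ is convex, every $f_\tau$ lies in $\cU$. In logarithmic polar coordinates,
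\[
M_i(f_\tau)=\int_{S^2}\int_{-\infty}^{f_\tau(\eta)}\bigl(|x|^3\rho H_{i,L}^{c,\omega}\bigr)(e^y\eta)\,dy\,d\eta,
\]
and $\partial_y$ acts as $x\cdot\nabla$. The $d$-fold difference in $\tau$ is therefore
\begin{equation}\label{diff}
\sum_{e\in\{0,1\}^d}(-1)^{d-|e|}M_i(f_e)=\int_{S^2}G_1(u^1)\cdots G_d(u^d)\,\bar\psi_i\,d\eta,
\end{equation}
where $\bar\psi_i=\int_{[0,1]^d}(\cD H^{c,\omega}_{i,L})\circ X_{f_\tau}\,d\tau$. As an average of functions satisfying \eqref{psi}, $\bar\psi_i$ satisfies \eqref{psi}.

Choose $i$ to maximize $m_i|v_i|$. By Lemma \ref{L:bump} and \eqref{psi}, the right side of \eqref{diff} has modulus at least
\[
2m_i|v_i|-\frac{2|I|-1}{2|I|}\,m_i|v_i|-O(e^{\Lambda L-\kappa\ell})\ \ge\ m_i|v_i|-O(s^8).
\]
The left side is $O(s^8)$. Hence, for large $\ell$, the event $\mathcal B$ implies
\begin{equation}\label{small}
\max_{i\in I}|v_i|=O(\ell^3s^8)\le s^6 .
\end{equation}

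\medskip
\noindent\emph{The probability of \eqref{small}.} The $u^k_j$ are independent, with densities at most $1/(2s)$. So each event $|u^k_j|\le s^{3/2}$ has probability at most $s^{1/2}$. In case (B) this gives $\PP(\mathcal B)\le s^{K/2}$.

In case (A), \eqref{small} reads
\[
\max_j|u^1_ju^2_j|\cdot\max_k|u^3_ku^4_k|\le s^6 .
\]
One of the two factors is at most $s^3$. If it is the first, then for every $j$ one of $|u^1_j|,|u^2_j|$ is at most $s^{3/2}$, and similarly for the second. Thus $\PP(\mathcal B)\le2(2s^{1/2})^K$.

In both cases \eqref{box} gives \eqref{goal}. This proves the Claim and Proposition \ref{P}.\qed

\subsection{Proof of Theorem \ref{T1}, parts 1--3}

1. It suffices to show that a thin set $\cZ$ has probability zero. Translating a probability density of bounded variation by $h$ changes it by $O(|h|)$ in $L^1$. The coefficients \eqref{rand} generate the Borel $\sigma$-algebra of $C(S^2)$, and adding $g\in E_\ell$ changes at most $(\ell+1)^2$ of them. Hence
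\[
|\PP(f\in\cZ)-\PP(f+g\in\cZ)|=O\bigl(\ell^2\|g\|_\infty/\alpha_\ell\bigr).
\]
Integrating against $\nu_\ell$ and using Fubini's theorem and \eqref{thin}, we get
\[
\PP(f\in\cZ)\le o(1)+O\bigl(\ell^2e^{-\sigma\ell}/\alpha_\ell\bigr).
\]
The right side tends to zero along any subsequence on which $\alpha_\ell^{1/\ell}\to1$.

2. Let $\cZ$ be thin. Then $\cZ\cap\cX$ is closed in $\cX$. By \eqref{bern}, the supports of $\nu_\ell$, $\ell\in\mathcal L$, shrink to $0$ in $\cX$. By \eqref{thin}, $\cZ\cap\cX$ then has empty interior.

Next choose $\ell_1<\ell_2<\cdots$ in $\mathcal L$ so that the support of $\nu_{\ell_k}$ lies within $2^{-k}$ of $0$ in a complete translation-invariant metric on $\cX$. Let $\nu$ be the law of $\sum_kg_k$, where the $g_k$ are independent with laws $\nu_{\ell_k}$. It has compact support. Conditioning on all summands but the $k$th shows that $\nu\{g:f+g\in\cZ\}$ is at most the supremum in \eqref{thin} for $\ell=\ell_k$. It is therefore zero for every $f$, and $\cZ\cap\cX$ is shy. Taking the countable union in Proposition \ref{P} proves part 2.

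3. By the Borel--Cantelli lemma, $\|f_\ell\|_2$ almost surely decays exponentially, so $f$ is analytic. Apply part 2 of Theorem \ref{T2}.\qed

\section{Proof of Theorem \ref{T2}}\label{S:T2}

\subsection{Proof of part 1}

Normalize so that $c=0$, $R=1$ and $\int_P|\rho|\le1$. Then $|C_n(\omega)|\le1$ and $S_n\le1$. If $\zeta=u+iv$ is associated with $\Gamma$, then $|\zeta\cdot\omega|=\cos\dist(\omega,\Gamma)$ for $\omega\in S^2$. So if $\Gamma$ contains no highest peak, then $\max_P|x\cdot\zeta|<1$, and $\Gamma$ is regular.

\medskip
\noindent\emph{Convergence off $\Sigma$.} Let $d\zeta$ be the rotation-invariant probability measure on the vectors $\zeta=u+iv$. The integral $\int(x\cdot\zeta)^n(\omega\cdot\bar\zeta)^nd\zeta$ is a homogeneous harmonic polynomial in $x$, invariant under rotations about $\omega$. It is therefore a multiple of $Z_n^{0,\omega}(x)$. Setting $x=\omega$ shows that the multiple is $\int_0^1(1-y^2)^ndy\ge1/(n+1)$. Hence
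\begin{equation}\label{synth}
|C_n(\omega)|\le(n+1)\max_\Gamma\,S_n(\Gamma)\cos^n\dist(\omega,\Gamma).
\end{equation}
Let $\omega_0\notin\Sigma$. By compactness there is $\delta>0$ such that $S_n$ decays exponentially, uniformly over the circles passing within $2\delta$ of $\omega_0$. For all other circles, and for $\omega$ within $\delta$ of $\omega_0$, the cosine in \eqref{synth} is at most $\cos\delta$. So $C_n$ decays exponentially and uniformly near $\omega_0$. The SHE then converges uniformly on a neighborhood of $\omega_0$ in $\RR^3$.

\medskip
\noindent\emph{Divergence on $\Sigma$.} We use the following lemma.

\begin{Lemma}\label{L:dens}
Let $0<r<1$ and $F=\{\omega:r_*(\omega)\le r\}$. No Lebesgue density point of $F$ belongs to $\Sigma$.
\end{Lemma}

If the SHE converges on a neighborhood of $\omega_0$, then $\omega_0$ is an interior point of such a set $F$, so $\omega_0\notin\Sigma$. Taking $r=1-1/k$, $k\ge2$, the lemma also shows that $\Sigma\cap\{r_*<1\}$ is a null set. This gives part 1.

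\begin{proof}[Proof of Lemma \ref{L:dens}]
On a great circle $\Gamma$, parametrized as $\omega=u\cos\phi+v\sin\phi$, the function $C_n$ is a trigonometric polynomial of degree at most $n$. The leading coefficient of $P_n$ is $2^{-n}\binom{2n}n$. So the coefficient of $e^{-in\phi}$ has modulus $4^{-n}\binom{2n}nS_n(\Gamma)\ge S_n(\Gamma)/(2n+1)$. Jensen's formula for $e^{in\phi}C_n$, a polynomial in $e^{i\phi}$, gives
\begin{equation}\label{jensen}
\log S_n(\Gamma)\le\log(2n+1)+\frac1{2\pi}\int_\Gamma\log|C_n| .
\end{equation}

Let $\omega_0$ be a density point of $F$, and let $\Gamma_0$ be a great circle through it. Choose coordinates in which $\Gamma_0$ is the equator. For $t\in\CC$ put $\zeta(t)=(1-t^2,\,i(1+t^2),\,2t)$. The vector $\zeta(t)/(1+|t|^2)$ is associated with the great circle $\Gamma_t$ whose pole is
\[
(-2\operatorname{Re}t,\,-2\operatorname{Im}t,\,1-|t|^2)/(1+|t|^2).
\]
Thus $(1+|t|^2)^nS_n(\Gamma_t)$ is the modulus of a polynomial in $t$, and its logarithm is subharmonic.

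For $|t_1|\le\epsilon$, apply the submean inequality on the disk $|t-t_1|\le2\epsilon$, and then \eqref{jensen}. Since $\log|C_n|\le0$, we may shrink the domain of integration:
\[
\sup_{|t_1|\le\epsilon}\log S_n(\Gamma_{t_1})\le9n\epsilon^2+\log(2n+1)+\frac1{8\pi^2\epsilon^2}\int_F\log|C_n|\,d\mu_\epsilon .
\]
Here $\mu_\epsilon(E)=\int_{|t|\le\epsilon}\operatorname{length}(\Gamma_t\cap E)\,d^2t$. By Fatou's lemma,
\begin{equation}\label{fatou}
\limsup_{n\to\infty}\frac1n\sup_{|t_1|\le\epsilon}\log S_n(\Gamma_{t_1})\le9\epsilon^2+\frac{\mu_\epsilon(F)}{8\pi^2\epsilon^2}\log r .
\end{equation}

Let $U$ be the cap of radius $3\epsilon$ about $\omega_0$. Each $\Gamma_t$ with $|t|\le\epsilon$ passes within $2\epsilon$ of $\omega_0$, so $\mu_\epsilon(U)\ge2\pi\epsilon^3$. The poles of these circles lie in a cap $N$ of radius $2\epsilon$. By the symmetry of the invariant measure on pairs of orthogonal unit vectors,
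\[
\int_N\operatorname{length}(\eta^\perp\cap E)\,d\eta=\int_E\operatorname{length}(\omega^\perp\cap N)\,d\omega\le4\epsilon|E| .
\]
Hence $\mu_\epsilon(U\setminus F)=O(\epsilon|U\setminus F|)=o(\epsilon^3)$, and $\mu_\epsilon(F)\ge\epsilon^3$ for small $\epsilon$. The right side of \eqref{fatou} is then negative for small $\epsilon$, so $\Gamma_0$ is regular.
\end{proof}

\subsection{Proof of part 2}

Suppose $\partial P$ is analytic near a highest peak $p$. By the Cauchy--Kovalevskaya theorem there is a solution of $\Delta u=\rho$ near $p$ with $u=|\nabla u|=0$ on $\partial P$. Then $V+4\pi u\chi_P$ is harmonic near $p$, and it continues $V$ from outside the Brillouin sphere. If this holds at every highest peak, then $V$ continues across every point of the sphere. By compactness and uniqueness of continuation it extends harmonically to $|x-c|>R-\epsilon$ for some $\epsilon>0$. The SHE converges there.

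For the converse we use the following known regularity theorem for the no-sign obstacle problem.

\begin{quote}
\emph{Let $\rho$ be positive and real-analytic near $p$, and let $u\in W^{2,2}$ satisfy $\Delta u=\rho\chi_{\{u\ne0\}}$ near $p\in\partial(\supp u)$. If $u$ vanishes on a truncated open cone with vertex $p$, then $\partial(\supp u)$ is a real-analytic surface near $p$.}
\end{quote}

For constant $\rho$ this is due to Caffarelli, Karp and Shahgholian \cite{CKS}. In general the boundary is $C^1$ by \cite[Theorem 1.3]{ALS}, and then analytic by \cite{Caf,KN}; see the account in \cite[\S\S1.2--1.3]{SS}.

Let $p=X_f(\eta_0)$ be a highest peak whose direction is not in $\Sigma$. By the proof of part 1, the SHE converges uniformly near $p$. Its terms are harmonic, so its sum $\widetilde V$ is harmonic on a set
\[
N=\{e^y\eta:\ \eta\in U,\ |y-f(\eta_0)|<\delta\},
\]
where $U$ is an open cap about $\eta_0$ on which $|f-f(\eta_0)|<\delta/2$. The set $N\setminus P$ is connected and contains points outside the Brillouin sphere. Hence $u=(\widetilde V-V)/4\pi$ vanishes on $N\setminus P$, while $\Delta u=\rho\chi_P$ in $N$.

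Since $u\in W^{2,2}_{\rm loc}$, we have $\Delta u=0$ almost everywhere on $\{u=0\}$. So $\Delta u=\rho\chi_{\{u\ne0\}}$, and the support of $u$ in $N$ is $P\cap N$. The exterior of the Brillouin sphere contains a cone with vertex $p$. By the quoted theorem, $\partial P$ is analytic near $p$.

\subsection{Proof of part 3}

Use latitude $\vartheta$ and longitude $\lambda$, so that $\eta=(\cos\vartheta\cos\lambda,\cos\vartheta\sin\lambda,\sin\vartheta)$, and let $p=(1,0,0)$. Let $h$ be continuous and not analytic at $0$, with $h(0)=0$ and $h>0$ elsewhere. For instance, take $h=\vartheta^2+e^{-1/\vartheta^2}$, or $h=|\vartheta|W(\vartheta)$ with $W$ positive, continuous and nowhere differentiable. Choose a topography $\tilde f$ that is negative off $p$, equals $-\lambda^2-h(\vartheta)$ near $p$, and is smooth if $h$ is.

Take smooth functions $\phi_1,\dots,\phi_4\ge0$ vanishing near $p$, whose moments $\int\phi_j\,\eta\,d\eta$ positively span $\RR^3$. For small $\epsilon>0$ there are $t_j\ge0$, of size $O(\epsilon)$, such that
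\[
e^{4f}:=e^{4\epsilon\tilde f}-\sum_jt_j\phi_j\qquad\text{satisfies}\qquad\int_{S^2}e^{4f}\eta\,d\eta=0 .
\]
With $\rho=1$, the planet $P_f$ has center of mass $0$, Brillouin radius $1$ and the unique highest peak $p$. If $h$ is smooth, its surface is $C^2$-close to the unit sphere, hence strictly convex. The surface is not analytic at $p$. Otherwise its tangent plane there would be perpendicular to the radius, and $f$ would be analytic at $p$. By part 2 there is a singular circle.

It remains to show that every great circle through $p$ other than the meridian is regular. Such a circle is associated with $\zeta_0=(1,\,i\cos\alpha,\,i\sin\alpha)$, where $\cos\alpha>0$. For any circle,
\[
S_n=\frac1{n+3}\Bigl|\int_{S^2}e^{3f}\Psi^n\,d\eta\Bigr|,\qquad\Psi=e^{f}\,\eta\cdot\zeta .
\]
Near $p$ the integrand is given by an entire function of $\lambda$. For $\vartheta=0$ and $\zeta=\zeta_0$,
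\[
\Psi=e^{-\epsilon\lambda^2}(\cos\lambda+i\cos\alpha\sin\lambda),\qquad\log\Psi=i\lambda\cos\alpha+O(\lambda^2).
\]
So $|\Psi|\le1$ for real $\lambda$, with equality only at $0$, and $|\Psi|$ is strictly decreasing in $\operatorname{Im}\lambda$ near $0$. Hence $|\Psi|<1$ on a small closed upper semicircle $|\lambda|=\delta$. By continuity, $|\Psi|\le r<1$ on this semicircle for $|\vartheta|\le\delta'$ and $\zeta$ near $\zeta_0$.

In the box $|\vartheta|\le\delta'$, $|\lambda|\le\delta$, move the $\lambda$-integration to the semicircle. Outside the box, $|\Psi|\le e^f$ is bounded by a constant less than $1$. Thus $S_n$ decays exponentially, uniformly for $\zeta$ near $\zeta_0$.\qed

\section{Proof of Theorem \ref{T3}}\label{S:T3}

All estimates in this section hold almost surely, with random constants independent of $n$. We write $P_n$ for the function $\eta\mapsto P_n(\omega\cdot\eta)$.

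\subsection{The peak}

The block $\sum_{2^j\le\ell<2^{j+1}}f_\ell$ has pointwise variance $O(2^{j(2-2\beta)})$. By Bernstein's inequality, its sup norm is at most twice its maximum modulus on a fixed net of $O(4^j)$ points. By the Borel--Cantelli lemma its sup norm is $O(j2^{j(1-\beta)})$. Its $C^2$ norm is then $O(j2^{j(3-\beta)})$, which is summable. Thus $f\in C^2$.

Write $f=\tilde f+v\cdot\eta$, where $v\cdot\eta$ is the component of degree one. The vector $v$ has a density and is independent of $\tilde f$. The function $\Phi(v)=\max_\eta(\tilde f+v\cdot\eta)$ is convex and Lipschitz. By Alexandrov's theorem, for almost every $v$ there are $p\in\RR^3$ and $M>0$ with $\Phi(v+h)\le\Phi(v)+p\cdot h+M|h|^2$ for all $h$. Taking $h=(\eta-p)/2M$ gives
\[
f(\eta)\le\max f-|\eta-p|^2/4M .
\]
So $p$ is the unique maximum point and $Q>0$. By isotropy $p$ is uniformly distributed, so $p\ne\pm\omega$ almost surely.

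For $\theta$ near $\theta_0$, Laplace's formula gives
\[
P_n(\cos\theta)^2=\frac{1+\sin(2n+1)\theta}{\pi n\sin\theta}+O(n^{-2}).
\]
We integrate this against $e^{2(n+3)f}$ by Laplace's method. After rescaling by $\sqrt n$ about $p$, the oscillating term disappears by the Riemann--Lebesgue lemma. Since $\int_{\RR^2}e^{-y\cdot Qy}dy=\pi/\sqrt{\det Q}$,
\begin{equation}\label{lap}
W_n:=\|e^{(n+3)f}P_n\|_2=\frac{R^{n+3}(1+o(1))}{n\sqrt{\sin\theta_0}\,(\det Q)^{1/4}} .
\end{equation}

\subsection{Linearization in the high degrees}

Since $\beta>3$, we can fix $\delta\in(0,\frac12)$ with $2(1-\delta)(\beta-1)>\beta+1$. Let $N$ be the power of two in $[n^{1-\delta},2n^{1-\delta})$, and split $f=f_<+f_>$ into degrees $\ell<N$ and $\ell\ge N$. The block estimates give
\[
\|f_<\|_{C^2}=O(1),\qquad n\|f_>\|_\infty^2=o(n^{-\beta}),\qquad n\|f_>\|_\infty=o(1).
\]
Put $F_n=e^{(n+3)f_<}P_n$, so that $\|F_n\|_2=(1+o(1))W_n$. Then
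\begin{equation}\label{lin}
C_n=\frac1{n+3}\int F_ne^{(n+3)f_>}=\frac1{n+3}\int F_n+\int F_nf_>+o(n^{-\beta}W_n).
\end{equation}

We show that $F_n$ is concentrated in degrees near $n$. Let $\phi=(n+3)(\max f_<-f_<)\ge0$. Its Hessian is $O(n)=O(N^2)$, so $|\nabla\phi|=O(N\sqrt\phi)$. By Bernstein's inequality, its derivatives of order $k\ge2$ along rotation vector fields are $O(nN^{k-2})=O(N^k)$. Hence $\Delta_{S^2}^ke^{-\phi}=O(N^{2k})$ for each $k$. The part of $e^{-\phi}$ in degrees above $n^{1-\delta/2}$ therefore has $L^2$ norm $O(n^{-k\delta})$ for each $k$.

The product of elements of $\cH_n$ and $\cH_j$ has only degrees $\ell$ with $|\ell-n|\le j$. Using also $|P_n|\le1$ and \eqref{lap}, the part of $F_n$ in degrees $|\ell-n|>n^{1-\delta/2}$ has norm $O(n^{-k}W_n)$ for each $k$. In particular, the first term on the right of \eqref{lin} is negligible.

Conditionally on $f_<$, the second term is a centered normal variable with variance
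\[
\varsigma_n^2=\sum_{\ell\ge N}a_\ell^2\,\|(F_n)_\ell\|_2^2=(1+o(1))\,n^{-2\beta}W_n^2 .
\]
This variance is positive once $n\ge N$, because $\langle F_n,P_n\rangle>0$. So $\mathcal N_n=\varsigma_n^{-1}\int F_nf_>$ is standard normal, and \eqref{clt} follows from \eqref{lap} and \eqref{lin}.\qed

\section{Further discussion}\label{S:disc}

\subsection{Origin of the methods}

The principle that convergence below the Brillouin sphere requires some form of analyticity at the peak comes from \cite{CCOB}. Lemma \ref{L:runge} is the harmonic Bernstein--Walsh theorem; see \cite{And,BL}. Inequality \eqref{box} is the standard box-norm inequality. Its use to decouple a nonlinear small-ball problem follows Costello, Tao and Vu \cite{CTV}.

Part 1 of Theorem \ref{T2} can be read as an elementary instance of the propagation of analytic singularities along geodesics. The use of subharmonicity in Lemma \ref{L:dens} is modeled on Hartogs' lemma. The fact that harmonic continuation of a volume potential forces an analytic boundary, used in part 2, belongs to the free boundary literature quoted there. We add only the conclusion about great circles and its sharpness.

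\subsection{What is not covered}

Theorem \ref{T1} concerns planets described by a radial height function. It allows either an arbitrary non-analytic spectrum with a $C^3$ density, or an arbitrary Borel density with the slightly stronger spectral condition of case (B). We have not treated a rough density together with a spectrum that fails this condition, such as a lacunary one. Theorem \ref{T3} is restricted to homogeneous planets with $\beta>3$. For rougher topographies we obtain the exponential rate \eqref{main}, but not the power of $n$.

\section{Appendix: proof of Lemma \ref{L:runge}}

Let $\cK\subset\{|x|\le a\}$, and fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\cK$. Let $\mu$ be a signed measure on $\cK$, of total variation at most $1$, that annihilates the harmonic polynomials of degree at most $L$. Its potential $U(y)=\int|x-y|^{-1}d\mu(x)$ is harmonic off $\cK$ and satisfies $|U(y)|\le1/\dist(y,\cK)$. By the Legendre expansion, $U=O(2^{-L})$ on $|y|\ge2a$.

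The complement of $\cK$ is connected. The three-balls inequality, applied along finitely many fixed chains of balls, therefore gives $U=O(e^{-\gamma L})$ on $\supp\nabla\chi$. Here $\gamma>0$ and the constant depend only on $\cK$ and $\chi$. If $u$ is harmonic in $\Omega$, then $\Delta(\chi u)$ is supported in $\supp\nabla\chi$, and
\[
\int u\,d\mu=-\frac1{4\pi}\int U\,\Delta(\chi u)\,dy=O(e^{-\gamma L})
\]
uniformly in $\mu$. The lemma follows from the Hahn--Banach theorem.\qed

\end{document}
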